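\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Dismantlability of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the threshold for one cop to catch a robber on the random geometric graph with $n$ points in $[0,1]^d$ and connection radius $r$. This is also the threshold for strong collapsibility of the random Vietoris--Rips complex. For $d\ge3$ it has order $(\log n/n)^{1/(3d-1)}$, and in the plane it is $n^{-1/5+o(1)}$. The upper bounds were known, and we prove the matching lower bounds. In the plane the previous lower bound had order $\log n/\sqrt n$.
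\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers, a cop and then a robber each choose a vertex of a graph, and they take turns moving along an edge or staying put. The graph is \emph{cop-win} if the cop can always reach the robber. By a theorem of Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q}, this happens exactly when the graph can be reduced to one vertex by repeatedly deleting a vertex whose link in the clique complex is a cone. The game is therefore a question about collapsing a clique complex one vertex at a time.

We study this question for the random geometric graph $G_d(n,r)$. Its vertices are $n$ independent uniform points of $[0,1]^d$, and two of them are adjacent if their Euclidean distance is at most $r=r(n)$. The dimension $d\ge2$ is fixed. A property holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

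Beveridge, Dudek, Frieze and M\"uller \cite{BDFM} proved that $G_2(n,r)$ is cop-win with high probability if $r\ge C(\log n/n)^{1/5}$. Alon and Pra{\l}at \cite{AP} proved this independently, and showed that for each $d\ge 2$ there is a constant $C_d$ such that
\begin{equation}\label{eq:upper}
nr^{3d-1}>C_d\log n\quad\Longrightarrow\quad G_d(n,r)\text{ is cop-win with high probability.}
\end{equation}
In the other direction, it is shown in \cite{BDFM} that with high probability $G_2(n,r)$ is not cop-win if $r\le c\log n/\sqrt n$. We know of no later improvement. Thus the planar threshold was only known to lie between $n^{-1/2+o(1)}$ and $n^{-1/5+o(1)}$. For $d\ge3$ we know of no lower bound that exceeds the connectivity radius by a power of $n$. Our main results determine the exponent in every dimension.

\begin{thm}\label{thm:high}
For each $d\ge3$ there is a constant $c_d>0$ such that if
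$$nr^{3d-1}\le c_d\log n,$$
then with high probability $G_d(n,r)$ is not cop-win.
\end{thm}

\begin{thm}\label{thm:plane}
If
$$nr^5\le\exp\left(-(\log\log n)^8\right),$$
then with high probability $G_2(n,r)$ is not cop-win.
\end{thm}

Together with \eqref{eq:upper}, these give the threshold up to a constant factor for $d\ge3$, and up to a factor $n^{o(1)}$ for $d=2$. Being cop-win is not monotone in $r$, so it matters that both theorems cover all smaller radii.

Our setting resembles that of Malen's proof of collapsibility for sparse random clique complexes \cite{M}. He eliminates vertices one at a time by collapsing their links. This can only get stuck on a subcomplex in which every vertex has a complicated link, and a first moment bound excludes such subcomplexes. We reach the opposite conclusion. We describe a deterministic configuration on which the elimination must get stuck, and use a first moment bound to show that no part of it is missing. Vertex degrees carry no information here, and the configuration is geometric: a shell of vertices that protect one another. For $d\ge3$ each of them is protected by its neighbors. In the plane each is protected by two distant vertices, through the shortest paths between them.

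The planar proof borrows several ideas. A vertex that is the only common neighbor of two others is the obstruction used in \cite{BDFM}. Greedy paths through thin rectangles are used to estimate graph distances in \cite{DMPP}. Martingale concentration, and its use to show that geodesics are straight, come from first-passage percolation \cite{K,N,HN}. Supporting an interface on sparse obstacles is an idea from the theory of pinning \cite{DDS}.

\section{Background and Definitions}

A vertex $v$ of a graph is \emph{dominated} by a vertex $v'\ne v$ if the closed neighborhood of $v$ is contained in that of $v'$. Equivalently, the link of $v$ in the clique complex is a cone with apex $v'$. A \emph{dismantling} is a sequence of vertex deletions in which each deleted vertex is dominated in the graph that remains at that moment. A finite graph is cop-win if and only if some dismantling ends with a single vertex \cite{NW,Q}.

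From now on we dilate space by $1/r$, so that points are adjacent when their distance is at most $1$. The expected number of vertices per unit volume is then $\Lambda=nr^d$. If $\Lambda$ is at most a small constant times $\log n$, then with high probability the graph is disconnected \cite{P} and so is not cop-win. We therefore assume that $\Lambda\to\infty$.

We write $P$ for a Poisson process of intensity $\Lambda$ on $\R^d$. In a region that occupies a fraction $q$ of the cube, the vertices of $G_d(n,r)$ can be coupled to agree with $P$ with probability at least $1-q$. This is the usual Poisson approximation of the binomial distribution \cite{BHJ}. Our obstructions will depend only on a region with $q\to0$, so it suffices to find them in $P$. We take union bounds over points and pairs of points of $P$ by Mecke's formula \cite{LP}: the expected number of bad points, or pairs, is obtained by adding deterministic points to $P$ and integrating the probability that they are bad.

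\section{Proof of Theorem \ref{thm:high}}

The theorem follows from Lemma \ref{lem:shell}, which is a deterministic condition for a graph not to be cop-win, and Lemma \ref{lem:shellprob}, which verifies it. In this section $d\ge3$, and constants depend only on $d$.

Let $\rho$ be large and let $H=\{x:\rho\le|x|\le\rho+1/\rho\}$. For $v\in H$ and a unit vector $e\perp v$, put
\begin{align*}
Z(v)&=\{v+sv/|v|+t:\ |s|\le5/\rho,\ t\perp v,\ |t|\le5/\rho^2\},\\
Y(v,e)&=\{u\in H:\ 1-\rho^{-2}\le|u-v|^2\le1,\ \langle u-v,e\rangle\ge3/4\}.
\end{align*}
Fix a $\frac14$-net $\mathcal E(v)$, of bounded size, in the set of unit vectors orthogonal to $v$. A vertex $v\in H$ is \emph{exposed} if $Z(v)$ contains no other vertex.

\begin{lem}\label{lem:shell}
Suppose that $H$ contains a vertex, and that $Y(v,e)$ contains an exposed vertex for every vertex $v\in H$ and every $e\in\mathcal E(v)$. Then the graph is not cop-win.
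\end{lem}

\begin{proof}
There are at least two exposed vertices, so it suffices to show that no dismantling deletes one. Suppose that $v$ is the first to be deleted, and that it is dominated by $v'=v+sv/|v|+t$, where $t\perp v$. Choose $e\in\mathcal E(v)$ within $1/4$ of $-t/|t|$, or arbitrarily if $t=0$. Let $u\in Y(v,e)$ be exposed. Then $u$ is still present, it is adjacent to $v$, and $\langle u-v,t\rangle\le-|t|/2$. Since $u,v\in H$,
$$|\langle u-v,v/|v|\rangle|=\frac{\bigl||u|^2-|v|^2-|u-v|^2\bigr|}{2|v|}\le\frac2\rho.$$
Hence
$$|u-v'|^2\ge1-\rho^{-2}+s^2-4|s|/\rho+|t|.$$
As $v'\notin Z(v)$, either $|s|>5/\rho$ or $|t|>5/\rho^2$. In both cases the right side exceeds $1$, so $v'$ does not dominate $v$.
\end{proof}

\begin{lem}\label{lem:shellprob}
There is a constant $\beta>0$ such that if $\Lambda=\beta\rho^{2d-1}\log\rho$, then $P$ satisfies the hypothesis of Lemma \ref{lem:shell} with probability tending to $1$ as $\rho\to\infty$.
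\end{lem}

\begin{proof}
The volume of $Z(v)$ is a constant times $\rho^{1-2d}$. Choose $\beta$ so that $\Lambda\operatorname{vol}Z(v)=\frac12\log\rho$.

Fix $v$ and $e$. Since $d\ge3$, there is a unit vector $e'$ orthogonal to both. For integers $0\le i\le\rho/100$, consider the slice of $Y(v,e)$ on which $20i/\rho\le\langle u-v,e'\rangle\le(20i+1)/\rho$. In polar coordinates about $v$, the radius ranges over an interval of length of order $\rho^{-2}$. For each radius, the components of the direction along $v$ and along $e'$ range over intervals of length of order $\rho^{-1}$ inside $[-1/4,1/4]$. So each slice has volume of order $\rho^{-4}$, and it contains a set $Y_i$ of volume $1/\Lambda=o(\rho^{-5})$.

The probability that $Y_i$ contains exactly one vertex, and that this vertex is exposed, is
$$\Lambda\int_{Y_i}e^{-\Lambda\operatorname{vol}(Y_i\cup Z(u))}\,du\ge e^{-1}\rho^{-1/2}.$$
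This event depends only on the points within distance $6/\rho$ of $Y_i$. The events for different $i$ are therefore independent, and they are unaffected by adding $v$ to $P$. Thus $Y(v,e)$ lacks an exposed vertex with probability $\exp(-\Omega(\rho^{1/2}))$. The expected number of vertices in $H$ tends to infinity and is polynomially bounded in $\rho$, so a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Define $\rho$ by $\Lambda=\beta\rho^{2d-1}\log\rho$, so that $\rho\to\infty$. The hypothesis gives $\log(1/4r)\ge(\log n)/4d$ for large $n$. If $c_d$ is small enough, it follows that $\Lambda\le\beta(4r)^{1-2d}\log(1/4r)$, and hence $\rho\le1/4r$. Place $H$ at the center of the dilated cube. The hypothesis of Lemma \ref{lem:shell} depends only on the points within distance $1$ of $H$, a region that occupies a fraction $O(r)$ of the cube. Now apply Lemmas \ref{lem:shell} and \ref{lem:shellprob}.
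\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

In the plane there is no direction $e'$, and a vertex has too few exposed neighbors. We replace neighbors by distant vertices. The proof has three parts. Lemma \ref{lem:lock} shows that two vertices can protect a third. Theorem \ref{thm:locked} finds such protected vertices along a curve that bulges away from the segment joining the two. Finally we use these curves to build an annulus that protects itself.

\begin{define}
A vertex $v\ne u,u'$ is \emph{locked} by $u$ and $u'$ if it lies on a shortest path from $u$ to $u'$, and on every such path through $v$, the two vertices next to $v$ have no common neighbor in the graph other than $v$.
\end{define}

\begin{lem}\label{lem:lock}
If $v$ is locked by $u$ and $u'$, then no dismantling deletes $v$ while $u$ and $u'$ are both present.
\end{lem}

\begin{proof}
Start with a shortest path from $u$ to $u'$ through $v$. Whenever an interior vertex other than $v$ is deleted, replace it by a vertex that dominates it. The result is a walk with the same length and the same ends, so it is again a shortest path through $v$ in the original graph. If $v$ were now deleted, the vertex dominating it would be a second common neighbor of the two vertices next to it.
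\end{proof}

We use the parameters
$$\theta=\Lambda^{-1/3},\qquad K=\lceil\log(1/\theta)\rceil,\qquad L=\lceil\exp(\log^7K)\rceil,\qquad E(m)=K^4m^{5/6}.$$
Thus $\theta\to0$, $K=L^{o(1)}$ and $L=\theta^{-o(1)}$. All implied constants are absolute. An event is \emph{very likely} if it fails with probability $O(\theta^B)$ for every fixed $B$. An \emph{$m$-chain} from $a$ to $z$ is a sequence $a=p_0,\dots,p_m=z$ with steps of length at most $1$ and with $p_1,\dots,p_{m-1}\in P$. Its ends may be arbitrary points of the plane.

We first show that chains travel at a nearly deterministic speed.

\begin{lem}\label{lem:speed}
There is a number $\nu=1-\mu\theta^2$, with $0\le\mu=O(K^3)$, such that for any fixed point $a$ it is very likely that the following hold for all $z\in\R^2$ and $1\le m\le50L$.
\begin{enumerate}
\item[(a)] If there is an $m$-chain from $a$ to $z$, then $|z-a|\le\nu m+E(m)\theta^2$.
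\item[(b)] If $m-\frac14\le|z-a|\le\nu m-E(m)\theta^2$, then there is an $m$-chain from $a$ to $z$ whose last step is shorter than $1-3\theta^2$.
\end{enumerate}
It is also very likely that they hold for all $a\in P$ in a given disc of radius $\theta^{-2}$.
\end{lem}

\begin{proof}
Fix $m\le100L$, and put $h=K^2m^{1/3}\theta^2$ and $k=m^{-1/3}\theta$. Take a copy of $P$ and a uniformly translated grid of rectangles of width $h$ and height $k$, and add the center of each empty rectangle. The resulting process is stationary, and it meets every closed axis-parallel rectangle of width $2h$ and height $2k$. Let $Q_1,\dots,Q_{m-1}$ be independent copies of it. Write $p\to q$ if $q-p=(\Delta x,\Delta y)$ satisfies $|\Delta y|\le1$ and $\Delta x\le\sqrt{1-\Delta y^2}$. Let $\tau$ be the largest $t$ for which
$$0\to q_1\to\dots\to q_{m-1}\to(t,0)\qquad\text{with }q_i\in Q_i.$$

Choosing the $q_i$ greedily in the strip $|y|\le k$ gives $m-6mh\le\tau\le m$. Since $\Delta x\le1-\Delta y^2/2$, every step of an optimal sequence has $|\Delta y|\le\sqrt{12mh}\le4Km^{2/3}\theta$. Changing such a $\Delta y$ by at most $k$ changes $\sqrt{1-\Delta y^2}$ by at most $h$.

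Now replace $Q_i$ by any other possible value. The new set has a point whose height is within $k$ of that of $q_i$ and which lies between $h$ and $3h$ to the left of $q_i$. Use it in place of $q_i$, and translate all later points by $(-4h,0)$. This gives a valid sequence for the correspondingly translated processes $Q_{i+1},\dots,Q_{m-1}$. By stationarity, replacing $Q_i$ changes $\mathbb E[\tau\mid Q_1,\dots,Q_i]$ by at most $4h$. Put $f(m)=\mathbb E\tau$ and $\delta(m)=K^3m^{5/6}\theta^2$. Azuma's inequality gives
$$\Prob(|\tau-f(m)|>\delta(m))\le2e^{-K^2/32}.$$

Let $t\ge m-1/3$. Both an $m$-chain from $0$ to $(t,0)$ and a sequence as above have their $i$th point in $[i-1/3,i]\times[-m,m]$, and have $\Delta x\ge2/3$ at each step. These rectangles are disjoint, and a cell of the grid is empty with probability $e^{-K^2}$. So we can couple $P$ with the $Q_i$ so that, very likely, the chain exists if and only if $\tau\ge t$. By invariance under isometries, this applies to any fixed pair of endpoints.

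To treat all $z$ at once, take a union bound over a $\theta^2/2$-net and use the following observation. If an $m$-chain from $a$ to $z$ has $|z-a|\ge m-1/3$, then its last step has component at least $2/3$ in the direction of $z-a$. So if we move $z$ by $8\theta^2$ towards $a$, and then by at most $\theta^2$ in any direction, the last step becomes shorter than $1-3\theta^2$. This proves (a) and (b) with $f(m)$ in place of $\nu m$ and $2\delta(m)$ in place of $E(m)\theta^2$. Mecke's formula extends them to all $a\in P$ in the disc.

It remains to compare $f$ with a linear function. Let $m+m'\le100L$. Split a chain of $m+m'$ steps supplied by (b) at its $m$th point, and apply (a) to both pieces. Conversely, a rectangle of width $K^2\theta^2$ and height $\theta$ placed on the axis at distance $f(m)-3\delta(m)$ from the origin very likely contains a vertex. We can join two chains supplied by (b) at this vertex and apply (a) to their union. These two arguments give
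$$f(m+m')=f(m)+f(m')+O(\delta(m+m')).$$
Let $M\in[50L,100L]$ be a power of two, and set $\nu=f(M)/M\le1$. Summing the errors in $f(2m)/2m-f(m)/m$ shows that $f(m)=\nu m+O(\delta(m))$ when $m$ is a power of two. Removing binary digits one at a time, starting from the largest, gives the same estimate for all $m\le M$. Finally, $f(1)=1$ gives $\mu=O(K^3)$.
\end{proof}

A \emph{frame} is a system of Cartesian coordinates. Its \emph{column} $i$ consists of the points $(\nu i+\xi\theta^2,\eta\theta)$ with $|\xi|,|\eta|\le L^2$. We give such a point the coordinates $(i,\xi,\eta)$, and call $\eta$ its height. For $p=(i,\xi,\eta)$ and $p'=(i+m,\xi',\eta')$ with $m\ge1$, define the \emph{cost}
$$c(p,p')=\xi'-\xi+\frac{(\eta'-\eta)^2}{2m}.$$
Since $L=\theta^{-o(1)}$, Taylor expansion gives, uniformly for $m\le100L$,
\begin{equation}\label{eq:dist}
|p'-p|=\nu m+(c(p,p')+o(1))\theta^2.
\end{equation}
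In particular a step of length $1$ has cost $\mu+o(1)$. Suppose that $p,p',p''$ lie in increasing columns with gaps $m_1,m_2$, and that $p'$ is at height $\Delta$ above or below the chord from $p$ to $p''$ in the $(i,\eta)$-plane. Then
\begin{equation}\label{eq:excess}
c(p,p')+c(p',p'')-c(p,p'')=\frac{m_1+m_2}{2m_1m_2}\,\Delta^2.
\end{equation}

Call two points $u,u'$ and an integer $N$ \emph{admissible} if $L\le N\le50L$ and
$$|u-u'|=\nu N-\sigma N\theta^2\qquad\text{with }10^{-4}\le\sigma\le1.$$
Choose either of the two frames in which $u=(0,0,0)$ and $u'=(N,-\sigma N,0)$. Let $\Sigma_j$ be the set of points $z$ of column $j$ with $\eta\ge0$ and $|c(u,z)|,|c(z,u')|\le3E(N)$. For $N/10\le j\le9N/10$, these inequalities imply
\begin{equation}\label{eq:loc}
\eta=\sqrt{2\sigma j(N-j)}+O(E(N)),\qquad\xi=-\sigma(N-j)+O(E(N)).
\end{equation}

\begin{thm}\label{thm:locked}
Fix admissible $u,u',N$, one of the two frames, and $j_0\in[N/5,4N/5]$. Very likely, the graph on $P\cup\{u,u'\}$ has a vertex that is locked by $u$ and $u'$ and lies in $\Sigma_j$ for some $j$ with $|j-j_0|\le N^{0.95}$.
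\end{thm}

We fix these data until the theorem is proved, and consider only indices $j\in[N/10,9N/10]$. A \emph{route} through a point $z$ at index $j$ is a sequence $u=p_0,\dots,p_N=u'$ made of a $j$-chain from $u$ to $p_j=z$ and an $(N-j)$-chain from $z$ to $u'$. Here $z$ need not be a vertex. We have $N-|u-u'|=L^{1+o(1)}\theta^2$ at most, and a step with vertical displacement $\Delta y$ advances by at most $1-\Delta y^2/2$. It follows that $p_i$ lies in column $i$ for every $i$. Moreover $|u-u'|>N-1$, so a route consisting of vertices is a shortest path.

Let $\phi_j(z)$ be the distance from $z$ to the set of points of $P$ that are joined to $u$ by a $(j-1)$-chain. Define $\psi_j(z)$ in the same way using $(N-j-1)$-chains from $u'$. Neither function depends on the points of $P$ in column $j$. There is a route through $z$ at index $j$ exactly when $\phi_j(z),\psi_j(z)\le1$. Put
$$U_j=\{z:\ \eta\ge0,\quad1-3\theta^2\le\phi_j(z)\le1,\quad1-3\theta^2\le\psi_j(z)\le1\}.$$
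Let $z_j=(j,\xi_j,\eta_j)$ be the highest point at which $\phi_j,\psi_j\le1-2\theta^2$, if there is one, taking the leftmost in case of a tie. In column $j$ define the rectangles
$$R_j=\{|\xi-\xi_j|\le\tfrac14,\ |\eta-\eta_j|\le K^{-3}\},\qquad R_j^+=\{|\xi-\xi_j|\le5T^2,\ |\eta-\eta_j|\le4T\},$$
where $T=C_0\log^2K$ and $C_0$ is a large constant. Our aim is to find a vertex in $R_j$ that is alone in $R_j^+$.

Put $w=K^{30}$ and $A=\log^2K$. Divide each column into cells of length $A$ in $\xi$ and length $1$ in $\eta$, and call a cell without a point of $P$ a \emph{hole}. Cells are holes independently, with probability $e^{-A}$. A \emph{block} is obtained by restricting each of $i,\xi,\eta$ to an interval of length $w^3$ with integer ends. A block meets $O(w^9)$ cells and $w^9e^{-A}\to0$, so it meets $K^2$ or more holes with probability at most $e^{-K^2}$.

Let $\cG$ be the very likely event that every block meets fewer than $K^2$ holes, and that Lemma \ref{lem:speed}(a) and (b) hold for $a=u$, for $a=u'$, and for all $a\in P$ within distance $\theta^{-2}$ of $u$. For a route through $z=(j,\xi,\eta)$, define the slopes
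$$s_m=\frac{\eta-\eta(p_{j-m})}m,\qquad s'_m=\frac{\eta-\eta(p_{j+m})}m.$$

\begin{lem}\label{lem:straight}
On $\cG$ the following hold.
\begin{enumerate}
\item[(i)] Every $z\in U_j$ has $|c(u,z)|,|c(z,u')|\le E(N)+1$, and every route through it satisfies
$$s_m=\eta/j+O(K^2m^{-1/12}),\qquad s_m'=\eta/(N-j)+O(K^2m^{-1/12}).$$
\item[(ii)] The point $z_j$ exists, $R_j\subseteq U_j$, and $R_j^+\subseteq\Sigma_j$.
\item[(iii)] If $|j-j'|\le W:=3wK^2$, then $|\xi_j-\xi_{j'}|+|\eta_j-\eta_{j'}|=O(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:speed}(a), a route at index $j$ satisfies
\begin{equation}\label{eq:up}
c(p_i,p_{i'})\le E(i'-i)+1\qquad\text{if }i<i'\le j\text{ or }j\le i<i'.
\end{equation}
Next let $z\in U_j$, and let $p$ be either $u$ with $m=j$, or a point of $P$ in column $j-m$ that is joined to $u$ by a $(j-m)$-chain. Then
\begin{equation}\label{eq:down}
c(p,z)\ge-E(m)-1,
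\end{equation}
since otherwise Lemma \ref{lem:speed}(b) would give $\phi_j(z)<1-3\theta^2$. The symmetric statement holds on the side of $u'$.

(i) The first assertion follows from \eqref{eq:up} and \eqref{eq:down}. For $m<m'\le\min(2m,j)$, identity \eqref{eq:excess} gives
\begin{equation}\label{eq:slope}
m(s_m-s_{m'})^2\le c(p_{j-m'},p_{j-m})+c(p_{j-m},z)-c(p_{j-m'},z).
\end{equation}
The right side is $O(E(m))$, so $|s_m-s_{m'}|=O(K^2m^{-1/12})$. Sum this along $m,2m,4m,\dots,j$, noting that $s_j=\eta/j$. The other side is symmetric. We record two consequences of (i) and \eqref{eq:loc}: all slopes are $O(K^2)$, and for $m\ge w$ they lie between two positive constants.

(ii) By Lemma \ref{lem:speed}(b), both $\phi_j$ and $\psi_j$ are less than $1-3\theta^2$ at $(j,-\sigma N/2,0)$. So $z_j$ exists and $\eta_j\ge0$. Suppose that $\phi_j(z_j)<1-2\theta^2$, and let $b$ be a vertex realizing $\psi_j(z_j)$. The points $b$ and $z_j$ are consecutive on a route, so $z_j$ is not the top of the disc of radius $1-2\theta^2$ about $b$. Moving slightly upwards in this disc contradicts the choice of $z_j$. Hence $\phi_j(z_j)=1-2\theta^2$, and likewise $\psi_j(z_j)=1-2\theta^2$. Thus $z_j\in U_j$, and $\eta_j$ has order $N$.

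Each of $\phi_j,\psi_j$ is a minimum of finitely many distance functions. At a point of $U_j$, any vertex attaining the minimum is next to that point on a route. By (i), the corresponding gradient has vertical component $O(K^2\theta)$. So along a segment from $z_j$ to a point of $R_j$, and for as long as the segment stays in $U_j$, each function changes by at most $\theta^2/4+O(\theta^2/K)$. The segment therefore never leaves $U_j$. Finally, $c(u,\cdot)$ and $c(\cdot,u')$ vary by $O(T^2)$ on $R_j^+$, so $R_j^+\subseteq\Sigma_j$.

(iii) By symmetry assume that $\Delta=\eta_j-\eta_{j'}\ge0$, and put $k=j'-j$. Let $m=\lceil C_1(\Delta+W)\rceil$ for a large constant $C_1$. By \eqref{eq:loc}, $m=o(N)$. Take a route through $z_j$, and put $p=p_{j-m}$, $q=p_{j+m}$, $s=s_m$ and $s'=s_m'$. Apply \eqref{eq:up} to $z_j$ and \eqref{eq:down} to $z_{j'}$. This gives
\begin{align*}
-O(E(m))&\le c(p,z_{j'})-c(p,z_j)=\xi_{j'}-\xi_j-s\Delta-\frac{s^2k}2+\frac{(\Delta+sk)^2}{2(m+k)},\\
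-O(E(m))&\le c(z_{j'},q)-c(z_j,q)=\xi_j-\xi_{j'}-s'\Delta+\frac{s'^2k}2+\frac{(\Delta-s'k)^2}{2(m-k)}.
\end{align*}
Since $m\ge w$, we have $E(m)=o(m)$, and $s,s'$ lie between positive constants. Adding the two lines gives $(s+s')\Delta\le O(W+\Delta/C_1)+o(m)$. So $\Delta=O(W)$ if $C_1$ is large enough. The two lines separately then give $|\xi_j-\xi_{j'}|=O(W)$.
\end{proof}

Slopes of order $K^2$ are still too large for our purpose. The next lemma improves the bound in a column that is far from holes. Call $j$ \emph{ready} if $z_j$ exists, $R_j^+\subseteq\Sigma_j$, and every $z\in R_j$ has the following two properties. There is a route through $z$, and for every such route, all points of the plane within distance $1$ of both $p_{j-1}$ and $p_{j+1}$ lie in $R_j^+$. Whether $j$ is ready does not depend on the points of $P$ in column $j$.

\begin{lem}\label{lem:ready}
On $\cG$, every arithmetic progression of $K^2$ indices with difference $3w$ contains a ready index.
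\end{lem}

\begin{proof}
For each $j$ in the progression, consider the points with $|i-j|\le w$ and $|\xi-\xi_j|,|\eta-\eta_j|\le w^2$. These $K^2$ sets use disjoint columns, and by Lemma \ref{lem:straight}(iii) they lie in one block. So one of them meets no hole. Fix the corresponding $j$, a point $z\in R_j$ and a route through $z$, which exists by Lemma \ref{lem:straight}(ii).

Let $m\le w$ and $p=p_{j-m}$. We claim that
\begin{equation}\label{eq:greedy}
c(p,z)\ge\mu m-O\bigl(m(A+|s_m|)\bigr).
\end{equation}
Put $q_0=p$ and $q_m=z$, and choose vertices $q_1,\dots,q_{m-1}$ in turn. In column $j-m+i$, take the row of cells containing the height $\eta(p)+is_m$. In that row take the rightmost cell on which $c(q_{i-1},\cdot)\le\mu-1$ throughout, and let $q_i$ be a vertex in it. Then $q_i$ is adjacent to $q_{i-1}$, and
$$c(q_{i-1},q_i)\ge\mu-O(A+|s_m|).$$
The vertex exists because the cell is not a hole. Indeed, by Lemma \ref{lem:straight}(i), \eqref{eq:up} and \eqref{eq:down}, the coordinates $\xi,\eta$ of $p$ are within $O(K^4w)$ of those of $z_j$, and each step changes them by $O(K^4)$.

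The last cost $c(q_{m-1},z)$ is at least $\mu-4$, because $\phi_j(z)\ge1-3\theta^2$. The increments in height are $s_m+O(1)$ and have mean $s_m$, so the $m$ costs add up to $c(p,z)+O(m)$. This proves \eqref{eq:greedy}.

The triangle inequality gives $c(p_i,p_{i'})\le\mu(i'-i)+1$. Inserting this and \eqref{eq:greedy} into \eqref{eq:slope}, we get
$$|s_m-s_{m'}|=O\Bigl(\sqrt{A+|s_{m'}|}\Bigr)\qquad\text{for }m<m'\le\min(2m,w).$$
So $\sqrt{A+|s_m|}$ increases by at most $O(1)$ in passing from $m'$ to $m$. We start from $s_w=O(1)$ and reach $m=1$ in $O(\log K)$ steps. Hence $|s_1|\le T$ if $C_0$ is large enough. Likewise $|s_1'|\le T$.

Now let $z'$ be within distance $1$ of both $p_{j-1}$ and $p_{j+1}$. It lies on a route, and so in column $j$. Write its coordinates as those of $z$ plus $(0,\Delta\xi,\Delta\eta)$. Since $z$ is at distance at least $1-3\theta^2$ from both points, \eqref{eq:dist} gives
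$$\Delta\xi+s_1\Delta\eta+\tfrac12\Delta\eta^2\le4,\qquad-\Delta\xi+s_1'\Delta\eta+\tfrac12\Delta\eta^2\le4.$$
Hence $|\Delta\eta|\le3T$ and $|\Delta\xi|\le4T^2$, so $z'\in R_j^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locked}]
Choose $\lfloor N^{0.04}\rfloor$ progressions $J_g$ as in Lemma \ref{lem:ready}, within $N^{0.95}$ of $j_0$ and at mutual distances at least $N^{0.9}$. Let $\Sigma(g)$ be the union of the $\Sigma_j$ with $j\in J_g$. Let $\cF$ be the $\sigma$-field generated by the points of $P$ outside all the $\Sigma(g)$. Let $F_g$ be the event that some vertex of $\Sigma(g)$ lies on an $N$-chain from $u$ to $u'$ and is locked by $u$ and $u'$.

Suppose that $j\in J_g$ is ready, and condition on the points outside $\Sigma_j$. With probability
$$\pi=K^{-3}e^{-80T^3}=L^{-o(1)},$$
the rectangle $R_j^+$ contains exactly one vertex and this vertex lies in $R_j$. In that case $F_g$ occurs. By Lemma \ref{lem:ready},
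\begin{equation}\label{eq:trial}
\Prob(F_g\mid\cF)\ge\pi\max_{j\in J_g}\Prob(j\text{ is ready}\mid\cF)\ge\pi K^{-2}\,\Prob(\cG\mid\cF).
\end{equation}

We next show that these trials are essentially independent. If $v\in\Sigma_j$ and $v'\in\Sigma_{j+m}$ with $m\ge N^{0.9}$, then \eqref{eq:loc} gives
$$c(v,v')\ge\sigma m-O(E(N))>E(N)+1.$$
So on $\cG$, no $N$-chain from $u$ to $u'$ meets two different sets $\Sigma(g)$. Let $F_g'$ be the event that $F_g$ occurs after the points in all $\Sigma(g')$ with $g'\ne g$ have been removed. On $\cG$, this removal changes neither the $N$-chains through a vertex of $\Sigma(g)$ nor the column of that vertex. Thus $F_g$ and $F_g'$ agree on $\cG$. The events $F_g'$ are conditionally independent given $\cF$.

By Markov's inequality, it is very likely that $\Prob(\cG^c\mid\cF)\le\theta$. In that case \eqref{eq:trial} gives
$$\Prob(F_g'\mid\cF)\ge\pi K^{-2}(1-\theta)-\theta\ge L^{-0.01},$$
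and all the $F_g'$ fail with conditional probability at most $\exp(-L^{0.02})\le e^{-K^2}$. So it is very likely that $\cG$ and some $F_g'$ occur, and then $F_g$ occurs.
\end{proof}

We can now build the annulus.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $\rho=L^2/\theta$. Since $K\le\log n$, the hypothesis gives $\rho r=L^2(nr^5)^{1/3}\to0$. So the disc of radius $2\rho$ about the center of the dilated square occupies a vanishing fraction of it, and we may assume that the vertices in this disc are the points of $P$. By Mecke's formula, we may also assume that the conclusion of Theorem \ref{thm:locked} holds for all admissible $u,u',N$ with $u,u'$ vertices in the disc of radius $3\rho/2$, for both frames and for all integers $j_0\in[N/5,4N/5]$.

In any frame, give the point $(i,\xi,\eta)$ the \emph{reduced coordinates} $(t,X,Y)=(i,\xi,\eta)/L$. The reduced cost is
$$\hat c(p,p')=\frac{c(p,p')}L=X'-X+\frac{(Y'-Y)^2}{2(t'-t)}.$$
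Suppose that $\hat c(p,p')<0$. By \eqref{eq:excess}, for each time strictly between $t$ and $t'$ there is exactly one point $q$ of reduced coordinate space that lies above the chord and has $\hat c(p,q)=\hat c(q,p')=0$. We call the curve formed by these points the \emph{arc} of $p,p'$. It depends continuously on $p$ and $p'$.

Now let $p,p'$ be admissible vertices with bounded reduced coordinates, where $N$ is the gap between their columns. Their own frame makes an angle $O(\theta)$ with the given one. Theorem \ref{thm:locked} supplies locked vertices $v$ above the chord, and by \eqref{eq:dist} these satisfy $\hat c(p,v),\hat c(v,p')=o(1)$ in the given frame as well. By \eqref{eq:excess} we conclude:
\begin{equation}\label{eq:arc}
\parbox{0.82\textwidth}{Every point in the middle three fifths of the arc, measured in time, is within $o(1)$ in reduced coordinates of a vertex locked by $p$ and $p'$.}
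\end{equation}

Let $\mathcal A$ be the annulus $\bigl||z|-\rho\bigr|\le3L\theta$. At $z\in\mathcal A$ use the frame with origin $z$ and radial vertical axis, oriented so that the circle of radius $\rho$ passes through or below $z$. Fix a small constant $\alpha>0$. Let $B(z)$ be the set of points whose reduced coordinates in this frame are all at most $\alpha$ in absolute value. Call a set of vertices \emph{dense} if it meets $B(z)$ for every $z\in\mathcal A$.

The set of all vertices is very likely dense, because $B(z)$ contains a rectangle of area $\alpha^2L^2\theta^3$ and we can take a union bound over a net of points $z$. A single vertex is not dense. It therefore suffices to prove that if the set $V$ of vertices remaining at some stage of a dismantling is dense, then it is still dense after the next deletion. By Lemma \ref{lem:lock}, a vertex locked by two vertices of $V$ belongs to $V$ and survives that deletion.

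Fix $z\in\mathcal A$ and work in its frame. The points with reduced coordinates
$$(-21,\tfrac12,-2)\qquad\text{and}\qquad(-19,-\tfrac12,-2)$$
lie in $\mathcal A$, since $L^2/\rho=o(L\theta)$. Up to reflections, their own frames make an angle $O(L/\rho)=O(\theta/L)$ with the frame at $z$. Hence $V$ contains vertices $a,a'$ whose reduced coordinates are within $\alpha+o(1)$ of these two triples. The exact triples have $\sigma=1/2$, and their arc is
$$q(s)=\bigl(-20+s,\ s/2,\ -2+\sqrt{1-s^2}\bigr),\qquad-1<s<1.$$
Along it,
$$\hat c(q(s),z)=-\frac s2+\frac{(2-\sqrt{1-s^2})^2}{2(20-s)}.$$
This exceeds $1/4$ at $s=-1/2$ and is less than $-1/8$ at $s=1/2$. If $\alpha$ is small, then $a,a'$ are admissible and the same sign change occurs in the middle three fifths of their arc. By the intermediate value theorem and \eqref{eq:arc}, there is a vertex $u\in V$ with
$$\hat c(u,z)=o(1),\qquad-21\le t(u)\le-19,\qquad-2\le Y(u)\le-\tfrac12.$$
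The reflection $(t,X)\mapsto(-t,-X)$ gives in the same way a vertex $u'\in V$ with $\hat c(z,u')=o(1)$, $19\le t(u')\le21$ and $-2\le Y(u')\le-\frac12$.

The point $z$ lies at reduced height $h\in[\frac12,2]$ above the chord from $u$ to $u'$. By \eqref{eq:excess}, the pair $u,u'$ is admissible with
$$\sigma=\frac{h^2}{2|t(u)|\,t(u')}+o(1),$$
and $z$ is within $o(1)$ of a point in the middle three fifths of its arc. By \eqref{eq:arc}, $B(z)$ contains a vertex locked by $u$ and $u'$. This vertex survives the next deletion. Since $z$ was arbitrary, the remaining set is again dense.
\end{proof}

\section{Strong Collapses and the Planar Threshold}

The clique complex of $G_d(n,r)$ is the random Vietoris--Rips complex. Deleting a vertex whose link is a cone is a \emph{strong collapse} in the sense of Barmak and Minian \cite{BM}, so the complex is strongly collapsible exactly when the graph is cop-win. M\"uller and Stehl\'ik \cite{MS} proved that the complex is contractible with high probability once $r\ge C(\log n/n)^{1/d}$. Their proof dismantles small pieces of the complex and then applies the nerve theorem. Our results show that the dismantling cannot be carried out globally. For $r=n^{-\gamma}$ with fixed
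$$\frac1{3d-1}<\gamma<\frac1d,$$
the complex is with high probability contractible but not strongly collapsible. For $0<\gamma<1/(3d-1)$ it is strongly collapsible with high probability, by \eqref{eq:upper}.

We have not determined the exact order of the planar threshold. The range
$$\exp\left(-(\log\log n)^8\right)<nr^5\le C_2\log n$$
remains open. Our loss comes from taking $L$ large enough for a union bound over the whole annulus. It seems plausible that a percolation argument would allow a constant $L$, and that the threshold has order $n^{-1/5}$, but we have no proof. For $d\ge3$, it remains to decide whether the constants in Theorem \ref{thm:high} and \eqref{eq:upper} can be made to agree.

\end{document}
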